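\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{On the vanishing friction limit for the Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Langevin equation; vanishing friction; degenerate elliptic equations; Lavrentiev gap; diffusion processes}

\begin{abstract}
We determine when the vanishing friction limit of the overdamped Langevin equation is uniform. For a given smooth diffusion matrix $a$, the solutions of the Dirichlet problem converge uniformly for every smooth nonnegative friction if and only if the dimension is at most four and $a^{-1}\dv a$ is a gradient. For arbitrary $a$ and in all dimensions we prove convergence under a cone condition, which weakens the hypothesis of Ishii, Souganidis and Tran. The convergence of the diffusion processes conjectured by Freidlin, Hu and Wentzell holds up to dimension four, while in higher dimensions there need not be a strong Markov limit.
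\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Langevin equation
\[
\mu\ddot x=b(x)-\lam(x)\dot x+\sigma(x)\dot W
\]
with a friction coefficient $\lam\geq0$ which is allowed to vanish. For positive $\lam$ the limit $\mu\to0$ is well understood (see \cite{HMVW,IST}). It is the diffusion generated by $(2\lam)^{-1}L_0$, where $a=\sigma\sigma^t$, $\lam_\ep:=\lam+\ep$ and
\[
L_\ep u:=a_{ij}\Big(\frac{u_{x_i}}{\lam_\ep}\Big)_{x_j}+2b_iu_{x_i}.
\]
When $\lam$ has zeros, Freidlin, Hu and Wentzell \cite{FHW} proposed to replace it by $\lam_\ep$ and to let $\ep\to0$. This leads to the problem
\begin{equation}\label{intro}
L_\ep u^\ep=0\ \text{ in } U,\qquad u^\ep=g\ \text{ on }\pl U.
\end{equation}

Ishii, Souganidis and Tran \cite[Theorem 2.3]{IST} proved that the $u^\ep$'s converge uniformly, and identified the limit, when $\lam$ vanishes exactly on the closure of a domain $V\Subset U$ and, near $\pl V$,
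\begin{equation}\label{old}
\lam=\lam_0(d)\quad\text{with}\quad 0\leq r\lam_0'(r)\leq C\lam_0(r),
\end{equation}
where $d$ is the signed distance to $\pl V$. Thus the level sets of the friction must be parallel to $\pl V$, and it must vanish to finite order. We ask whether such a hypothesis is needed at all.

The answer (see Theorem~\ref{main}) is that, for a given smooth $a$, the convergence is uniform for every smooth $\lam$ if and only if
\begin{equation}\label{iff}
n\leq4\quad\text{and}\quad a^{-1}\dv a\ \text{ is a gradient in } U.
\end{equation}
In this case the zero set of $\lam$ may be any compact subset of $U$. If \eqref{iff} fails, there are counterexamples which satisfy all the assumptions of \cite{IST} except \eqref{old}.

Our second result (see Theorem~\ref{conv}) holds for every $a$ and $n$. It replaces \eqref{old} by a cone condition on $D\lam$ and allows $V$ to have several components.

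The third result is about the diffusions themselves, with $\ol V$ collapsed to a point. For $a=I$, their convergence to a Markov process was proved in \cite{FHW} for $n=1$ and for a two dimensional model, and conjectured in general. We show (see Theorem~\ref{proc}) that they converge to a Feller diffusion if $n\leq4$, and that for $n\geq5$ there may be no strong Markov limit. We describe the limit by its resolvent, and do not compare this with the form of the generator proposed in \cite{FHW}.

The use of an adjoint problem to identify the limit comes from \cite{IST}. Symmetric diffusions with large diffusivity in given regions were studied by Chen and Peng \cite{CP} and by Freidlin, Koralov and Wentzell \cite{FKW}. The $H^1$ part of Theorem~\ref{rev} is a variant of the monotone convergence of forms \cite{Si}. Briane and Casado-D\'iaz \cite{BC} proved uniform convergence for planar equations with unbounded coefficients, and gave counterexamples for $n=3$. Here the smoothness of $\lam$ gains exactly two dimensions. Our first counterexample is a Lavrentiev gap, and pairs a function with a flow of finite energy as in Zhikov \cite{Zh} (see also \cite{BDS}). The difficulty is to achieve this with the reciprocal of a $C^\infty$ weight in the critical dimension.

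\subsection*{Organization of the paper} Section~2 lists the hypotheses and the theorems. Section~3 treats arbitrary zero sets when $a^{-1}\dv a$ is a gradient. Sections~4 and~5 identify the limit when the zero set is a union of smooth regions. The counterexamples are in Section~6, and the processes are considered in Section~7.

\subsection*{Terminology and Notation} A domain is a connected open set, $\nu$ is its outward unit normal, and smooth means $C^\infty$. We sum over repeated indices and write $a:D^2u=a_{ij}u_{x_ix_j}$ and $(\dv a)_j=(a_{ij})_{x_i}$. The norm $\|\cdot\|$ is the supremum norm. Unless stated otherwise $\ep\in(0,1)$, and the positive constants $C,c$ do not depend on $\ep$. For the maximum principles and the Schauder and De Giorgi estimates we refer to \cite[Chapters 3, 6 and 8]{GT}.

\section{The assumptions and the results}

We always assume that $n\geq2$ and that, for some $\alpha\in(0,1)$ and $\Theta\geq\theta>0$,
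\[
\begin{cases}
U\subset\R^n\text{ is a bounded $C^{2,\alpha}$ domain and } a,b,\lam,f,g\in C^{2,\alpha}(\ol U),\\
a\text{ is symmetric and }\theta I\leq a\leq\Theta I,\\
\lam\geq0\text{ and }K:=\{\lam=0\}\subset U.
\end{cases}
\]
In order to include resolvents, we fix $\gamma\geq0$ and let $u^\ep\in C^{2,\alpha}(\ol U)$ solve
\begin{equation}\label{P}
L_\ep u^\ep=\gamma\lam_\ep(u^\ep-f)\ \text{ in }U,\qquad u^\ep=g\ \text{ on }\pl U.
\end{equation}
For $\gamma=0$ this is \eqref{intro}. The maximum principle gives $\|u^\ep\|\leq\max(\|f\|,\|g\|)$.

\subsection*{The reversible case} The first hypothesis is that
\begin{equation}\label{R}
\text{there is a positive }\psi\in C^{2,\alpha}(\ol U)\text{ with }\dv(\psi a)=0\text{ near }K.
\end{equation}
This says that $a^{-1}\dv a=-D\log\psi$ near $K$. It holds, for instance, if $a$ is a scalar function times a constant matrix, and it puts no restriction on $b$. Set
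\[
A:=\psi a\quad\text{and}\quad B^\ep:=2\psi b-\lam_\ep^{-1}\dv A\qquad(\ep\geq0),
\]
where the last term is $0$ near $K$. Let $H$ be the Hilbert space of all $v\in H^1(U)$ such that $Dv=0$ a.e.\ on $K$ and
\[
\|v\|_H^2:=\int_Uv^2\,dx+\int_{U\setminus K}\frac{|Dv|^2}{\lam}\,dx<\infty.
\]
We put $H_0:=H\cap H^1_0(U)$ and
\[
\cE(v,\phi):=\int_{U\setminus K}\frac{ADv\cdot D\phi}{\lam}\,dx+\int_U(\gamma\psi\lam v-B^0\cdot Dv)\phi\,dx.
\]

\begin{thm}\label{rev}
Assume \eqref{R}. There is a unique $u\in H$ such that $u=g$ on $\pl U$ and
\begin{equation}\label{var}
\cE(u,\phi)=\gamma\int_U\psi\lam f\phi\,dx\quad\text{for all }\phi\in H_0.
\end{equation}
As $\ep\to0$, $u^\ep\to u$ in $H^1(U)$ and in $C^2_{\rm loc}(\ol U\setminus K)$. If $n\leq4$, then $u\in C(\ol U)$ and the convergence is uniform on $\ol U$.
\end{thm}

\subsection*{Friction vanishing in smooth regions} Suppose next that
\begin{equation}\label{V}
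K=\ol V,\text{ where $V$ is a finite union of $C^{2,\alpha}$ domains $V_k$ with disjoint closures,}
\end{equation}
and let $d$ be the signed distance to $\pl V$, negative in $V$. The cone condition is that, for some $C_0>0$,
\begin{equation}\label{C}
|D\lam|\leq C_0\,(aD\lam\cdot Dd+\lam)\quad\text{near }\pl V.
\end{equation}
It follows from \eqref{old}. It also holds for $q\lam_0(d)$ with any nondecreasing $\lam_0$, and for $d^{\,q}$ and $e^{-q/d}$, where $q=q(x)$ is smooth and positive. We work under the alternative
\begin{equation}\label{alt}
\text{either \eqref{C} holds, or \eqref{R} holds and $n\leq4$.}
\end{equation}

Fix any $C^{2,\alpha}$ domains $N_k$ with $\ol V_k\subset N_k\subset U$ and $\ol N_k\cap K=\ol V_k$, and set
\[
J_\ep[m]:=\lam_\ep^{-1}\dv(ma)-2mb.
\]
It is classical (see \cite[Lemmas 5.1 and 5.2]{IST}) that the solutions of each of the problems
\begin{gather}
\dv J_\ep[m]=0\ \text{ in }N_k,\qquad J_\ep[m]\cdot\nu=0\ \text{ on }\pl N_k,\label{Ade}\\
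\dv\dv(ma)=0\ \text{ in }V_k,\qquad \dv(ma)\cdot\nu=0\ \text{ on }\pl V_k,\label{AdV}
\end{gather}
are the multiples of one positive function, which is $C^2$ up to the boundary. We call these functions $m_k^\ep$ and $\psi_k$ respectively, and normalize them to have maximum $1$.

\begin{thm}\label{adj}
Assume \eqref{V} and \eqref{alt}. There is a unique positive $m_k\in C(\ol N_k)\cap C^2(\ol N_k\setminus\ol V_k)$ such that
\begin{equation}\label{Ad}
\dv J_0[m_k]=0\ \text{ in }N_k\setminus\ol V_k,\qquad J_0[m_k]\cdot\nu=0\ \text{ on }\pl N_k,\qquad m_k=\psi_k\ \text{ on }\ol V_k.
\end{equation}
As $\ep\to0$, $m_k^\ep$ converges uniformly to a positive multiple of $m_k$.
\end{thm}

\begin{thm}\label{conv}
Assume \eqref{V} and \eqref{alt}. Then $u^\ep$ converges uniformly on $\ol U$ to the unique $u\in C(\ol U)\cap C^2(\ol U\setminus\ol V)$ which is constant on each $\ol V_k$ and satisfies
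\begin{gather}
L_0u=\gamma\lam(u-f)\ \text{ in }U\setminus\ol V,\qquad u=g\ \text{ on }\pl U,\label{out}\\
\int_{\pl N_k}\frac{m_k\,aDu\cdot\nu}{\lam}\,dS=\gamma\int_{N_k}m_k\lam(u-f)\,dx\quad\text{for every }k.\label{flux}
\end{gather}
\end{thm}

If $V$ is connected, $N_1=U$, $\gamma=0$ and \eqref{old} holds, these are Theorems 2.2 and 2.3 of \cite{IST}. The Neumann problem which $u$ solves in $V$ there only expresses that $u$ is constant on $\ol V$.

\subsection*{Sharpness} Neither of the two conditions in \eqref{iff} can be omitted.

\begin{thm}\label{cex}
Let $U$, $a$ and $b$ be smooth and $\gamma=0$. In each of the following cases there are a smooth $\lam\geq0$ with zero set $\ol V$ and a smooth $g$ such that $u^\ep$ does not converge uniformly along any sequence $\ep\to0$.

\emph{(i)} $n\geq5$, $V\Subset U$ is any smooth domain with $U\setminus\ol V$ connected, and $a^{-1}\dv a$ is a gradient near $\ol V$.

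\emph{(ii)} $a^{-1}\dv a$ is not a gradient in $U$, and $V\Subset U$ is a suitable smooth domain.
\end{thm}

Theorems \ref{rev} and \ref{cex}, with $V$ a small ball in case (i), give our main result.

\begin{thm}\label{main}
Let $U$, $a$ and $b$ be smooth. The following are equivalent.

\emph{(i)} The solutions of \eqref{intro} converge uniformly as $\ep\to0$ whenever $g$ and $\lam\geq0$ are smooth and the zero set of $\lam$ is the closure of a smooth domain $V\Subset U$.

\emph{(ii)} They converge uniformly for all $g,\lam\in C^{2,\alpha}(\ol U)$ with $\lam\geq0$ in $U$ and $\lam>0$ on $\pl U$.

\emph{(iii)} $n\leq4$ and $a^{-1}\dv a$ is a gradient in $U$.
\end{thm}

We do not decide whether a pointwise limit always exists when \eqref{R} and \eqref{C} both fail.

\subsection*{The diffusion processes} Let $X^\ep$ be the diffusion generated by $(2\lam_\ep)^{-1}L_\ep$ and stopped on $\pl U$. Under \eqref{V}, let $\widehat U$ be the compact metrizable space obtained from $\ol U$ by collapsing each $\ol V_k$ to a point, and let $\pi:\ol U\to\widehat U$ be the projection.

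\begin{thm}\label{proc}
\emph{(i)} Assume \eqref{V} and \eqref{alt}. There is a Feller process $X$ on $\widehat U$ with continuous paths such that $\pi(X^\ep)$ converges weakly to $X$ in $C([0,\infty);\widehat U)$ whenever the starting points converge in $\widehat U$. Its resolvent is given by $\beta G_\beta f=u$, where $u$ solves \eqref{out}--\eqref{flux} with $\gamma=2\beta$ and $g=f$.

\emph{(ii)} Let $n\geq5$, $a=I$ and $b=0$, and let $U$ and $V$ be as in Theorem~\ref{cex}\,(i). There is a smooth $\lam\geq0$ with zero set $\ol V$ for which no strong Markov family on $\widehat U$ with continuous paths is the weak limit of $\pi(X^\ep)$ for all starting points in $U\setminus\ol V$.
\end{thm}

\section{The reversible case}

Under \eqref{R}, $B^\ep\to B^0$ in $C^1(\ol U)$ and
\begin{equation}\label{divform}
\psi L_\ep u=\dv\Big(\frac{ADu}{\lam_\ep}\Big)+B^\ep\cdot Du,\qquad J_\ep[\psi h]=\frac{ADh}{\lam_\ep}-B^\ep h.
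\end{equation}
The dimension enters only through the next lemma, which is proved at the end of the section.

\begin{lem}\label{equi}
Let $n\leq4$, $R\leq1$ and $B_R(x_0)\subset U$. Suppose that $h\in C^1(B_R(x_0))$ is a weak solution of $\dv(\lam_\ep^{-1}ADh)=\dv G$ and that
\[
\|h\|+\|G\|+\int_{B_R(x_0)}\frac{|Dh|^2}{\lam_\ep}\,dx\leq M.
\]
There are $C,\kappa>0$, depending only on $M$, $R$, $A$ and $\lam$, such that
\[
\osc_{B_r(x_0)}h\leq C|\log r|^{-\kappa}\quad\text{for }0<r<R^2/4.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{rev}]
We begin with uniqueness. Let $v\in H_0$ satisfy $\cE(v,\cdot)=0$ on $H_0$, and suppose that $0<k<\operatorname{ess\,sup}v$. Test with $\phi=(v-k)_+\in H_0$ and set $\Gamma_k=\{v>k,\ Dv\neq0\}$. Since $1/\lam$ is bounded below, the H\"older and Sobolev inequalities give, for some $q>2$,
\[
\|D\phi\|_{L^2}\leq C\|\phi\|_{L^2(\Gamma_k)}\leq C|\Gamma_k|^{1/2-1/q}\|D\phi\|_{L^2}.
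\]
Hence $|\Gamma_k|\geq c$. But $|\Gamma_k|\to0$ as $k\uparrow\operatorname{ess\,sup}v$, because $Dv=0$ a.e.\ on each level set. Thus $v\leq0$, and likewise $v\geq0$.

We may assume that $g$ vanishes near $K$. Multiplying \eqref{P} by $\psi(u^\ep-g)$ and using \eqref{divform} and the bound on $\|u^\ep\|$, we find
\begin{equation}\label{energy}
\int_U\frac{|Du^\ep|^2}{\lam_\ep}\,dx\leq C.
\end{equation}
Along a subsequence, $u^\ep\rightharpoonup u$ in $H^1$ and $\lam_\ep^{-1/2}Du^\ep\rightharpoonup z$ in $L^2$. Then $Du=\lam^{1/2}z$, so $u\in H$. For $\phi\in H$, dominated convergence gives
\begin{equation}\label{strong}
\lam_\ep^{-1/2}D\phi\to\mathbf 1_{U\setminus K}\lam^{-1/2}D\phi\quad\text{in }L^2.
\end{equation}
We may therefore pass to the limit in the weak form of \eqref{P}, and obtain \eqref{var}. By uniqueness the whole family converges. Testing with $u^\ep-u$ and using \eqref{strong} for $\phi=u$ shows that $\int_U\lam_\ep^{-1}|D(u^\ep-u)|^2dx\to0$. The Schauder estimates give the convergence in $C^2_{\rm loc}(\ol U\setminus K)$.

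Finally, let $n\leq4$. By \eqref{divform},
\[
\dv(\lam_\ep^{-1}ADu^\ep)=-\dv(B^\ep u^\ep)+u^\ep\dv B^\ep+\gamma\psi\lam_\ep(u^\ep-f).
\]
The last two terms are bounded, and so, on a ball, their sum is the $x_1$ derivative of a bounded function. Lemma~\ref{equi} and \eqref{energy} show that the $u^\ep$'s are equicontinuous at every point of $K$. The uniform convergence follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{equi}]
Balls with no specified center are centered at $x_0$. Since $\lam>0$ on $\pl U$, it has a nonnegative extension to $\R^n$ with bounded second derivatives. Taylor's formula then gives Glaeser's inequality $|D\lam|^2\leq C\lam$. Hence the functions $\lam_\ep^{1/2}$ are Lipschitz continuous, uniformly in $\ep$.

Set $\rho(y)=c_0\lam_\ep(y)^{1/2}$. If $c_0$ is small and $y\in B_{R/2}$, then $\rho(y)\leq R/2$ and $\frac14\leq\lam_\ep/\lam_\ep(y)\leq4$ in $B_{\rho(y)}(y)$. After multiplication by $\lam_\ep(y)$, the equation is uniformly elliptic in this ball. De Giorgi's estimate gives $\beta>0$ such that, for $\eta\in(0,1)$,
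\begin{equation}\label{DG}
|h(x)-h(y)|\leq C\eta^\beta\quad\text{if }|x-y|\leq\eta\rho(y).
\end{equation}

Let $t<R/2$, $S=\pl B_t$ and $e(t)=\int_S\lam_\ep^{-1}|Dh|^2dS$, and denote averages by subscripts. We claim that
\begin{equation}\label{sphere}
|h(y)-h_S|\leq C\eta^\beta+C\eta^{-1}(te(t))^{1/2}\quad\text{for }y\in S.
\end{equation}
If $\eta\rho(y)\geq2t$, this follows from \eqref{DG}. Otherwise set $s_j=2^j\eta\rho(y)$ and $S_j=S\cap B_{s_j}(y)$, and stop at the first $j$ with $s_j>2t$, for which $S_j=S$. By \eqref{DG}, $|h(y)-h_{S_0}|\leq C\eta^\beta$. On $S_j$ we have $\lam_\ep^{1/2}\leq Cs_j/\eta$. The Poincar\'e inequality on spherical caps and the Cauchy--Schwarz inequality yield
\[
|h_{S_{j-1}}-h_{S_j}|\leq Cs_j^{2-n}\int_{S_j}|Dh|\,dS\leq C\eta^{-1}s_j^{(5-n)/2}e(t)^{1/2}.
\]
Since $n\leq4$, the sum of the $s_j^{(5-n)/2}$ is at most $Ct^{1/2}$. This proves \eqref{sphere}.

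Next, for $k\geq\max_Sh$, test the equation with $\phi=(h-k)_+\mathbf 1_{B_t}$. We get $\int|D\phi|^2\leq C\int|D\phi|$, and hence $\int|D\phi|\leq C|\{\phi>0\}|$. By the Sobolev inequality in $W^{1,1}$, the function $I(k)=\int\phi\,dx$ satisfies
\[
I(k)\leq C|\{\phi>0\}|^{1+1/n}=C(-I'(k))^{1+1/n}\quad\text{for a.e. }k.
\]
So $I^{1/(n+1)}$ is at most $Ct$, and decreases at a rate at least $c$ while it is positive. It follows that $h\leq\max_Sh+Ct$ in $B_t$. Arguing in the same way with $-h$, we obtain
\begin{equation}\label{almost}
\osc_{B_t}h\leq\osc_Sh+Ct.
\end{equation}

As in the Courant--Lebesgue lemma, the bound $\int_r^{\sqrt r}e(t)\,dt\leq M$ provides $t\in(r,\sqrt r)$ with $te(t)\leq2M/|\log r|$. We conclude from \eqref{sphere} and \eqref{almost}, taking $\eta=|\log r|^{-1/4}$.
\end{proof}

\section{Friction vanishing in smooth regions}

Theorem~\ref{conv} rests on Theorem~\ref{adj}, which is proved in Section~5, and on the following compactness statement.

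\begin{lem}\label{comp}
Assume \eqref{V} and \eqref{alt}. Every sequence $\ep\to0$ has a subsequence along which $u^\ep$ and $m_k^\ep$ converge uniformly, and locally in $C^2$ away from $\pl V$, on $\ol U$ and $\ol N_k$ respectively. On $\ol V_k$, the first limit is constant and the second is a multiple of $\psi_k$.
\end{lem}

We will use the identity
\begin{equation}\label{green}
mL_\ep v=\dv\Big(\frac{m\,aDv}{\lam_\ep}\Big)-J_\ep[m]\cdot Dv,
\end{equation}
which also holds for $\ep=0$ outside $\ol V$.

\begin{proof}[Proof of Theorem \ref{conv}]
Integrating \eqref{green} over $N_k$, with $m=m_k^\ep$ and $v=u^\ep$, gives
\[
\int_{\pl N_k}\frac{m_k^\ep\,aDu^\ep\cdot\nu}{\lam_\ep}\,dS=\gamma\int_{N_k}m_k^\ep\lam_\ep(u^\ep-f)\,dx.
\]
By Theorem~\ref{adj}, every limit provided by Lemma~\ref{comp} satisfies \eqref{out} and \eqref{flux}. It remains to prove uniqueness.

Let $v$ be the difference of two solutions, and suppose that $M=\max v>0$. The compact set $Z=\{v=M\}$ lies in $U$, and $Z\setminus\ol V$ is open by the strong maximum principle. We show that $\ol V_k\subset Z$ implies $N_k\subset Z$. Then $Z$ is open, which contradicts the connectedness of $U$.

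The set $\pl N_k\setminus Z$ is compact, so $v\leq M-s$ on it for all small $s\in(0,M)$. On $\pl N_k\cap Z$ we have $Dv=0$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,M-s]$ and $\chi=0$ near $M$, and let $\Xi$ be its primitive vanishing near $M$. Both $\chi(v)$ and $\Xi(v)$ vanish near $\ol V_k$, and $\int_{N_k}J_0[m_k]\cdot D\Xi(v)\,dx=0$ by \eqref{Ad}. We multiply \eqref{green} by $\chi(v)$, integrate over $N_k$ and use \eqref{flux}, to find
\[
0\leq-\int_{N_k}\chi'(v)\frac{m_k\,aDv\cdot Dv}{\lam}\,dx=\gamma\int_{N_k}(\chi(v)-1)m_k\lam v\,dx\leq0.
\]
The last inequality holds because $v>0$ wherever $\chi(v)<1$. Hence $\chi(v)$ is constant in $N_k$, and so it is zero. This means that $v>M-s$ in $N_k$, and we let $s\to0$.

Thus $v\leq0$, and by symmetry $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $h^\ep$ stand for $u^\ep$ or $m_k^\ep$. These functions are uniformly bounded. In $V$ we multiply the equations by $\ep$, after which the interior and boundary Schauder estimates give a subsequence converging locally in $C^2$ away from $\pl V$. Call the limit $h^0$.

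\smallskip
\emph{Step 1: the limit in $V_k$.} Set $w_\ep=\ep/\lam_\ep$ and $\beta^\ep=\dv a-2\lam_\ep b$. The equations read
\[
\dv(w_\ep aDu^\ep)=w_\ep\big(\beta^\ep\cdot Du^\ep+\gamma\lam_\ep^2(u^\ep-f)\big),\qquad\dv\big(w_\ep(aDm_k^\ep+\beta^\ep m_k^\ep)\big)=0.
\]
Testing with $h^\ep$ times the square of a cutoff function, we find that $\int w_\ep|Dh^\ep|^2dx$ is bounded in a neighborhood of $\ol V_k$. Now $w_\ep=1$ in $V_k$, while $w_\ep\to0$ boundedly outside $\ol V$. By the Cauchy--Schwarz inequality, the part of the weak formulations outside $V_k$ tends to zero. Hence $h^0\in H^1(V_k)$ is a weak solution of
\[
a:D^2h^0=0\ \text{ in }V_k,\qquad aDh^0\cdot\nu=0\ \text{ on }\pl V_k,
\]
in the first case, and of \eqref{AdV} in the second. Weak solutions of these conormal problems are classical. So $h^0$ is a constant in the first case, by Hopf's lemma, and a multiple of $\psi_k$ in the second. We extend $h^0$ from $V_k$ to $\ol V_k$ by continuity.

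It now suffices to prove that, for every $x_0\in\pl V_k$,
\begin{equation}\label{bdry}
h^\ep(x)\to h^0(x_0)\quad\text{as }\ep\to0\text{ and }x\to x_0.
\end{equation}

\smallskip
\emph{Step 2: \eqref{R} holds and $n\leq4$.} For $u^\ep$ we apply Theorem~\ref{rev}. The function $h=m_k^\ep/\psi$ satisfies, by \eqref{divform},
\begin{equation}\label{heq}
\int_{N_k}\Big(\frac{ADh}{\lam_\ep}-B^\ep h\Big)\cdot D\phi\,dx=0\quad\text{for all }\phi\in C^1(\ol N_k).
\end{equation}
The choice $\phi=h$ bounds $\int_{N_k}\lam_\ep^{-1}|Dh|^2dx$. Lemma~\ref{equi} then gives equicontinuity at $x_0$, and \eqref{bdry} follows.

\smallskip
\emph{Step 3: \eqref{C} holds.} Let $p=D\lam/\lam_\ep$, which vanishes on $\ol V$. Near $\pl V$,
\begin{equation}\label{cone}
ap\cdot Dd\geq C_0^{-1}|p|-1.
\end{equation}
We have $\lam_\ep L_\ep h=a:D^2h-ap\cdot Dh+2\lam_\ep b\cdot Dh$. Moreover, for every $C^2$ function $h$ with $|h|\leq2$,
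\begin{equation}\label{expand}
\big|\lam_\ep\dv J_\ep[h]-(a:D^2h-ap\cdot Dh)\big|\leq C_1(|Dh|+|p|+1).
\end{equation}
Enlarging $C_1$ if needed, we conclude that $\cM(\pm h^\ep)\geq0$, where
\[
\cM h:=a:D^2h-ap\cdot Dh+C_1(|Dh|+|p|+1).
\]

Let $\Phi=|x-x_0|^2+Md-M'd^2$ in $B_r(x_0)$, with $r\leq\min(1,M/(4M'))$ small. Then $D\Phi=2(x-x_0)+(M-2M'd)Dd$ and $M/2\leq M-2M'd\leq3M/2$. By \eqref{cone},
\begin{equation}\label{barrier}
\cM\Phi\leq\Big(2\Theta+C_1-\frac{M}{2C_0}\Big)|p|+C(1+M)-2\theta M'<0,
\end{equation}
provided that first $M$ and then $M'$ are chosen large. It follows that $\cM(\Lambda\Phi)<0$ for all $\Lambda\geq1$, and hence $h^\ep-\Lambda\Phi$ has no local maximum in $B_r(x_0)$.

Given $\eta>0$, choose $\Lambda\geq1$ so that $\Lambda r^2\geq2\sup_\ep\|h^\ep\|$ and
\[
h^0(x)\leq h^0(x_0)+\eta+\Lambda|x-x_0|^2\quad\text{on }\ol V_k.
\]
For small $s>0$, let $O=B_r(x_0)\cap\{d>-s\}$. On $\ol O$ we have $\Phi\geq|x-x_0|^2-2Ms$, and $h^\ep\to h^0$ uniformly on $\ol O\cap\{d=-s\}$. Therefore
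\[
h^\ep-\Lambda\Phi\leq h^0(x_0)+\eta+2\Lambda Ms+o(1)\quad\text{as }\ep\to0,
\]
first on $\pl O$ and then on $\ol O$. Since $\Phi(x_0)=0$, letting $\ep\to0$ and $x\to x_0$, then $s\to0$, and then $\eta\to0$ gives the upper bound in \eqref{bdry}. The same argument for $-h^\ep$ gives the lower bound.
\end{proof}

\section{The proof of Theorem \ref{adj}}

We write $N$ for $N_k$. Outside $\ol V_k$ we have
\begin{equation}\label{ratio}
J_0[qm]=qJ_0[m]+\lam^{-1}m\,aDq.
\end{equation}
If $m$ and $qm$ are positive solutions of \eqref{Ad}, then $q=1$ on $\ol V_k$ and
\[
\dv(\lam^{-1}m\,aDq)+J_0[m]\cdot Dq=0\ \text{ in }N\setminus\ol V_k,\qquad aDq\cdot\nu=0\ \text{ on }\pl N.
\]
The strong maximum principle and Hopf's lemma give $q\equiv1$. This proves uniqueness.

Let $m\geq0$ be a limit of the $m_k^\ep$'s given by Lemma~\ref{comp}. It satisfies the first two conditions in \eqref{Ad}, $\max m=1$, and $m=c_*\psi_k$ on $\ol V_k$ for some $c_*\geq0$. By the strong maximum principle and Hopf's lemma, the zero set of $m$ in $\ol N\setminus\ol V_k$ is relatively open. If $c_*>0$, this set is therefore empty and $m/c_*$ solves \eqref{Ad}. Uniqueness and the normalization $\max m=1$ then give the convergence of the whole family. It remains to show that $c_*>0$.

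Assume first that \eqref{R} holds and $n\leq4$. Taking $\phi=1/h$ in \eqref{heq} bounds $D\log h$ in $L^2(N)$. Since $\max m=1$, along the subsequence $\log h$ is eventually bounded on some fixed ball. By the Poincar\'e inequality it is bounded in $L^2(N)$. Hence $m>0$ a.e., and $c_*>0$.

Assume next that \eqref{C} holds and that $N=\{\dist(\cdot,V_k)<\delta\}$ with $\delta$ small. Let $\Psi=1+Md-M'd^2$, and take $\delta\leq\min(1/M,M/(4M'))$, so that $1\leq\Psi\leq2$ in $\ol N\setminus V_k$. The estimates \eqref{cone} and \eqref{expand} hold for $\ep=0$ outside $\ol V$, and the computation in \eqref{barrier} gives $\dv J_0[\Psi]<0$ in $N\setminus\ol V_k$. If $M$ is large, we also have
\[
\lam J_0[\Psi]\cdot\nu\geq\theta M/2-C>0\quad\text{on }\pl N.
\]
Thus no positive multiple of $\Psi$ touches $m$ from above at a point of $\ol N\setminus\ol V_k$. It follows that $m\leq2\max_{\pl V_k}m$ there, and so $c_*>0$.

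Finally, assume \eqref{C}, let $N$ be arbitrary, and suppose that $c_*=0$. Then $m>0$ in some component $\Omega$ of $N\setminus\ol V_k$. Let $\widetilde N\Subset N$ be a thin neighborhood as in the previous paragraph, and let $\widetilde m$ be the positive solution of \eqref{Ad} in $\widetilde N$. The quotient $q=m/\widetilde m$ tends to $0$ at $\pl V_k$, and $q\geq2s>0$ on $\Omega\cap\pl\widetilde N$ for some $s$. Take a smooth nondecreasing $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[s,\infty)$. Set $\phi=\chi(q)$ in $\Omega\cap\widetilde N$ and $\phi=1$ in the rest of $\Omega$, and let $\Xi(r)=\int_0^rt\chi'(t)\,dt$. By \eqref{ratio},
\[
\int_\Omega J_0[m]\cdot D\phi\,dx=\int_{\Omega\cap\widetilde N}J_0[\widetilde m]\cdot D\Xi(q)\,dx+\int_{\Omega\cap\widetilde N}\chi'(q)\frac{\widetilde m\,aDq\cdot Dq}{\lam}\,dx.
\]
The first two integrals vanish, by the equations and boundary conditions for $m$ and $\widetilde m$, because $\phi$ and $\Xi(q)$ vanish near $\pl V_k$. Hence $\phi$ is constant in $\Omega$. This is a contradiction, since it takes both values $0$ and $1$. \qed

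\section{The counterexamples}

Part (i) of Theorem~\ref{cex} depends on the following lemma, whose proof comes right after it. Recall that the elements of $H$ are constant in $V$.

\begin{lem}\label{gap}
Let $n\geq5$, let $V\Subset U$ be a smooth domain and let $x_0\in\pl V$. There are a smooth $\lam\geq0$ with zero set $\ol V$ and a bounded linear functional $\ell$ on $H$ such that $\ell\not\equiv0$ on $H_0$, while $\ell(\phi)=0$ for every $\phi\in H$ which is continuous at $x_0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{cex}\,(i)]
Take $\lam$ and $\ell$ from Lemma~\ref{gap}. Condition \eqref{R} holds with a smooth $\psi$. On $H_0$, the form $\cE$ is a compact perturbation of a coercive form, and its kernel is trivial by Theorem~\ref{rev}. The Fredholm alternative gives $G\in H_0\setminus\{0\}$ with $\cE(\phi,G)=\ell(\phi)$ for all $\phi\in H_0$. In particular,
\[
\dv(\lam^{-1}ADG-B^0G)=0\quad\text{in }U\setminus\ol V,
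\]
and $G$ is smooth up to $\pl U$.

Suppose that $ADG\cdot\nu\equiv0$ on $\pl U$. Then the extension of $G$ by zero solves an elliptic equation with smooth coefficients across $\pl U$. By the unique continuation theorem \cite{Ar}, a solution of such an equation which vanishes in an open subset of a domain vanishes identically. So $G=0$ in $U\setminus\ol V$. Since $G\in H^1(U)$ is constant in $V$, we get $G=0$, which is false.

We may therefore choose a smooth $g$, vanishing near $\ol V$, for which the solution $u$ of \eqref{var} satisfies
\[
\ell(u)=\ell(u-g)=\cE(u-g,G)=-\cE(g,G)=-\int_{\pl U}\frac{g\,ADG\cdot\nu}{\lam}\,dS\neq0.
\]
Hence $u$ has no continuous representative. As $u^\ep\to u$ in $H^1(U)$, no subsequence converges uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We attach to $V$ a cusp which conducts very well but has finite capacity relative to $V$. A change of coordinates alters the integrals below only by bounded factors. We may thus use coordinates $(t,z,y)\in\R\times\R^2\times\R^{n-3}$ near $x_0=0$ in which $V=\{t<0\}$. For small $r=|(z,y)|$ and $t>0$, set
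\[
\mu(r)=\log\tfrac1r\,\log\log\tfrac1r,\qquad\Phi(r)=\log\log\log\tfrac1r,\qquad\xi=e^{-1/t}\Phi(r),
\]
and note that $\Phi'=-1/(r\mu)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Define
\[
\lam_*=e^{-1/t}\big(|z|^2+e^{-\mu(r)}\chi(\xi)\big)\ \text{ for }t>0,\qquad\lam_*=0\ \text{ for }t\leq0.
\]
All derivatives of $e^{-\mu(r)}$ decay faster than any power of $r$, while those of $\chi(\xi)$ grow at most like powers of $1/r$. Hence $\lam_*$ is smooth. We multiply it by a nonnegative cutoff function equal to $1$ near the origin, and fix a small $t_1>0$.

\smallskip
\emph{Step 1: the friction and the functional.} Define $\rho(t)$ by $e^{-1/t}\Phi(2\rho(t))=3$, and put $\Lambda=\rho^{3-n}$. For $0<t<t_1$ and $\omega=(s,\vartheta,\eta)$ with $1<s<2$, $0<\vartheta<2\pi$ and $\eta$ in the unit ball of $\R^{n-3}$, let
\[
\Gamma(t,\omega)=\big(t,\ e^{-s\Lambda(t)}(\cos\vartheta,\sin\vartheta),\ \rho(t)\eta\big),
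\]
and let $T$ be the image of $\Gamma$. The functions $\rho'$ and $\Lambda'e^{-\Lambda}$ are bounded, so $|\pl_t\Gamma|\leq C$. The Jacobian of $\Gamma$ is $\Lambda|z|^2\rho^{n-3}=|z|^2$. On $T$ we have $r\leq2\rho$, hence $\xi\geq3$ and $\lam_*\leq|z|^2$.

Choose a smooth $\tau\geq0$ with zero set $\ol V$ such that $\tau\leq e^{-4\Lambda(t)}$ on $T$. A locally finite partition of unity of $\R^n\setminus\ol V$, summed with sufficiently small positive coefficients, gives such a function. Set $\lam=\lam_*+\tau$, so that $\lam\leq2|z|^2$ on $T$.

For $\phi\in H$, let $\bar\phi(t)$ be the average of $\phi(\Gamma(t,\omega))$ over $\omega$. Then
\[
\int_0^{t_1}|\bar\phi'|\,dt\leq C\int_T\frac{|D\phi|}{|z|^2}\,dx\leq C\|\phi\|_H\Big(\int_T\frac{\lam}{|z|^4}\,dx\Big)^{1/2}\leq C\|\phi\|_H,
\]
because $|z|^{-2}dx=dt\,d\omega$. It follows that
\[
\ell(\phi):=\lim_{t\to0}\bar\phi(t)-\phi|_V
\]
is a bounded functional on $H$. It vanishes if $\phi$ is continuous at $0$.

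\smallskip
\emph{Step 2: a function with $\ell(v)=1$.} Let $\zeta(t)$ be smooth, equal to $1$ for $t\leq t_1/2$ and to $0$ for $t\geq t_1$. Put $v=\zeta(t)(1-\chi(\xi+1))$ for $t>0$ and $v=0$ elsewhere. This function is bounded, smooth away from the origin, and supported in the closure of the cusp $\{0<t<t_1,\ \xi\geq1\}$. It equals $1$ on $T\cap\{t<t_1/2\}$. Since a point is removable for $H^1$, we will have $v\in H_0$ and $\ell(v)=1$ once we show that $\int\lam^{-1}|Dv|^2dx$ is finite over $\{0<t<t_1/2\}$.

In this region $Dv$ is supported in $\{1\leq\xi\leq2\}$, where $\lam\geq e^{-1/t}(|z|^2+e^{-\mu})$. There $e^{1/t}\leq\Phi$, so that
\[
|\pl_t\xi|\leq2t^{-2}\leq2(\log\Phi)^2\leq\frac{C}{r\mu\Phi}\leq Ce^{-1/t}|\Phi'|.
\]
Hence $|Dv|\leq Ce^{-1/t}|\Phi'|$. The surface measure of the sphere $\{|(z,y)|=r\}$ projects onto the $z$ plane with density $Cr(r^2-|z|^2)^{(n-5)/2}$. As $n\geq5$, this is at most $Cr$, and therefore
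\[
\int_{|(z,y)|=r}\frac{dS}{|z|^2+e^{-\mu}}\leq Cr\log(1+r^2e^{\mu})\leq Cr\mu=\frac{C}{|\Phi'|}.
\]
We conclude that
\[
\int_{\{0<t<t_1/2\}}\frac{|Dv|^2}{\lam}\,dx\leq C\int_0^{t_1}\int_{\{1\leq\xi\leq2\}}e^{-1/t}|\Phi'(r)|\,dr\,dt=Ct_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}\,(ii)]
We construct two channels of low friction which spiral towards $\pl V$, and along which the drift leads back to $\pl U$.

\smallskip
\emph{Step 1: the channels.} Since $a^{-1}\dv a$ is not a gradient, it has nonzero circulation along some closed polygon in $U$, and hence along some smooth simple closed curve. Let $V$ be a thin tubular neighborhood of this curve. Let $\Gamma\subset\pl V$ be a parallel closed curve, the outer one if $n=2$, and parametrize it with period $1$ so that the circulation is positive. For $j=0,1$ and $t\geq t_0$, with $t_0$ large, consider
\[
t\mapsto\Gamma(t+j/2)+t^{-1}\nu(\Gamma(t+j/2)).
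\]
These two curves are simple and disjoint, and each accumulates on all of $\Gamma$. We continue them backwards in $\{d>1/t_0\}$, as disjoint smooth simple curves, until they have crossed $\pl U$ once, transversally. Call the resulting curves $c_0$ and $c_1$.

Extend $a$ smoothly to a neighborhood of $\ol U$. We use the Riemannian metric $a^{-1}$, with gradient $\nabla$ and Laplacian $\Delta$; lengths and inner products below refer to it. Parametrize $c_j$ by arclength $s\in[s_0,\infty)$, where $s_0$ will be large. The constants below do not depend on $s_0$.

The curves have bounded derivatives of all orders, different turns are at least $cs^{-2}$ apart, and $d(c_j(s))\geq c/s$. For large $s_0$, the tubes $\{|y|\leq2s^{-3}\}$ in Fermi coordinates $(s,y)$ along $c_0$ and $c_1$ are therefore embedded, and are disjoint from each other and from $\ol V$. The functions $s$ and $|y|^2$ have bounded derivatives of all orders there. The Gauss lemma and the expansion of the metric in these coordinates (see \cite{Gr}) give
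\begin{equation}\label{fermi}
\langle\nabla s,\nabla|y|\rangle=0,\qquad|\nabla|y||=1,\qquad|\nabla s|^2=1+O(|y|),\qquad\Delta s=O(|y|).
\end{equation}

Set $P=s^6|y|^2$ and $E=\sqrt s\,(P-1)$. Let $\zeta$ be a smooth cutoff function of $P$ which is $1$ for $P\leq1$ and $0$ for $P\geq3$, extended by zero outside the two tubes. Let $\tau$ be smooth, zero in $V$, positive outside $\ol V$ and equal to $e^{-1/d}$ for small $d>0$. Define
\[
\lam=\zeta\,e^{E-4\sqrt s}+(1-\zeta)\tau.
\]
In the tubes $e^{E-4\sqrt s}\leq e^{-\sqrt s}$ and $s\leq s_0+C/d$, and each differentiation costs at most a power of $s$ or $1/d$. So all derivatives of $\lam$ tend to zero at $\pl V$. Thus $\lam$ is smooth, and its zero set is $\ol V$.

\smallskip
\emph{Step 2: two barriers.} Let $T_j$ be the part of the $j$-th tube in $U$ where $P<1$. There
\[
\cA h:=\lam L_0h=\Delta h+\langle Y+2\lam b-\nabla E+4\nabla\sqrt s,\nabla h\rangle,
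\]
with $Y=-\dv a+\frac12aD\log\det a$. Put $k(s)=\langle Y,c_j'(s)\rangle$. This function is bounded. The second term of $Y$ contributes an exact derivative to it, so our choice of orientation gives
\[
\int_s^{s'}k\leq C-c(s'-s)\quad\text{for }s'\geq s.
\]
Define $F(s)$ by $F(s_0)=s_0$ and $F'(s)=\int_s^\infty\exp\big(\int_s^{s'}k\big)\,ds'$. Then
\[
F''+kF'=-1,\qquad c\leq F'\leq C,\qquad|F''|\leq C,\qquad F\leq Cs.
\]
In $T_j$, the derivative of $E-4\sqrt s$ with respect to $s$ at fixed $|y|$ is $O(s^{-1/2})$. By \eqref{fermi}, for large $s_0$,
\begin{equation}\label{lyap}
\cA F=F''+kF'+O(s^{-1/2})\leq-\tfrac12,\qquad\text{and so}\qquad\cA(-1/F)\leq-cs^{-2}.
\end{equation}

Next, $E=s^{13/2}|y|^2-s^{1/2}$ satisfies $\Delta E\leq Cs^{13/2}$ and, by \eqref{fermi}, $|\nabla E|^2\geq4s^7P$. Hence
\[
\cA e^{E/2}\leq\tfrac12e^{E/2}\big(\Delta E-\tfrac12|\nabla E|^2+C|\nabla E|\big)\leq\tfrac12e^{E/2}\big(Cs^{13/2}-s^7P\big).
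\]
For large $s_0$, this is negative where $P\geq1/2$, and at most $Cs^{13/2}e^{-\sqrt s/4}$ where $P\leq1/2$. In view of \eqref{lyap}, the positive function
\[
w=e^{E/2}+1/s_0-1/F
\]
satisfies $\cA w\leq0$ in $T_j$ if $s_0$ is large. Moreover, $w\geq1$ where $P=1$, and $w\leq e^{-\sqrt{s_0}/2}+1/s_0\leq1/4$ on $c_j$.

\smallskip
\emph{Step 3: conclusion.} Choose a smooth $g$ with $0\leq g\leq1$ and $g=j$ on $\pl U\cap\ol T_j$. Suppose that a sequence of the $u^\ep$'s converges uniformly to $u$. Then $u\in C(\ol U)$, $0\leq u\leq1$, $u=g$ on $\pl U$, and $\cA u=0$ in $T_j$. Since $F\to\infty$ as $s\to\infty$, the maximum principle gives $|u-j|\leq w+\delta F$ in $T_j$ for every $\delta>0$. Hence $u\leq1/4$ on $c_0\cap U$ and $u\geq3/4$ on $c_1\cap U$. Both curves accumulate on all of $\Gamma$, which contradicts the continuity of $u$.
\end{proof}

\section{The limiting process}

Let $G_\beta^\ep f(x)=\mathbb E_x\int_0^\infty e^{-\beta t}f(X_t^\ep)\,dt$. By It\^o's formula, $\beta G_\beta^\ep f$ solves \eqref{P} with $\gamma=2\beta$ and $g=f$. We identify $C(\widehat U)$ with the continuous functions on $\ol U$ which are constant on each $\ol V_k$.

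\begin{proof}[Proof of Theorem \ref{proc}]
(i) By Theorem~\ref{conv} and the bound $\|\beta G_\beta^\ep f\|\leq\|f\|$, for every $f\in C(\ol U)$ the functions $G_\beta^\ep f$ converge uniformly to some $G_\beta f\in C(\widehat U)$. The operators $G_\beta$ on $C(\widehat U)$ inherit positivity, the resolvent identity and the relation $\beta G_\beta1=1$. If $f$ is smooth and constant near each $\ol V_k$, It\^o's formula gives
\[
\|\beta G_\beta^\ep f-f\|\leq\beta^{-1}\|(2\lam_\ep)^{-1}L_\ep f\|\leq C_f/\beta.
\]
Such functions are dense in $C(\widehat U)$, so $\beta G_\beta f\to f$ as $\beta\to\infty$ for all $f\in C(\widehat U)$. By the Hille--Yosida theorem, $G_\beta$ is the resolvent of a Feller semigroup.

The Trotter--Kato theorem \cite[Chapter 1, Theorem 6.1]{EK} turns the uniform convergence of the resolvents on $C(\widehat U)$ into that of the semigroups. By \cite[Chapter 4, Theorem 2.11]{EK}, such convergence to a Feller semigroup, together with convergence of the initial laws, implies that $\pi(X^\ep)$ converges weakly in the Skorokhod space. The continuous paths form a closed subset of that space, on which the topology is that of locally uniform convergence. This proves (i).

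(ii) Take $\lam$ and $\ell$ from Lemma~\ref{gap}, and let $\psi=1$ and $\gamma=2$. Then $\cE$ is an equivalent inner product on $H_0$. Let $G\in H_0$ represent $\ell$. As $G$ does not vanish identically outside $\ol V$, there is $f\in C_c^\infty(U\setminus\ol V)$ for which the solution of \eqref{var} with $g=0$ satisfies
\begin{equation}\label{nonzero}
\ell(u)=\cE(u,G)=2\int_U\lam fG\,dx\neq0.
\end{equation}

Suppose that a strong Markov limit $X$ exists. By Theorem~\ref{rev},
\[
u(x)=\mathbb E_x\int_0^\infty e^{-t}f(X_t)\,dt\quad\text{for }x\in U\setminus\ol V.
\]
Let $c_*$ be the same expectation for the starting point $\pi(\ol V)$. For small $\delta>0$, let $u_\delta$ minimize $\cE(v,v)-4\int_U\lam fv\,dx$ among all $v\in H_0$ with $v=c_*$ on $\{d\leq\delta\}$. These classes increase as $\delta$ decreases, so the $u_\delta$'s are bounded in $H_0$. Also, $\ell(u_\delta)=0$.

In $U\cap\{d>\delta\}$ we have $(2\lam)^{-1}L_0u_\delta=u_\delta-f$, and the right side vanishes on $\pl U$. Extend $u_\delta$ from $\ol U\cap\{d\geq\delta\}$ to a $C^2$ function $\phi$ which vanishes near $\ol V$. Passing to the limit in It\^o's formula for $\phi(X^\ep)$ shows that $\phi(X_t)-\int_0^t(2\lam)^{-1}L_0\phi(X_s)\,ds$ is a martingale. Hence, if $\tau_\delta$ is the hitting time of $\{d\leq\delta\}$,
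\[
u_\delta(x)=\mathbb E_x\Big[\int_0^{\tau_\delta}e^{-t}f(X_t)\,dt+c_*e^{-\tau_\delta}\Big]\quad\text{when }d(x)>\delta.
\]
As $\delta\to0$, $\tau_\delta$ increases to the hitting time of $\pi(\ol V)$. The strong Markov property at this time gives $u_\delta\to u$ pointwise in $U\setminus\ol V$. An element of $H_0$ is determined by its values outside $\ol V$, so $u_\delta\rightharpoonup u$ in $H_0$. Therefore $\ell(u)=0$, which contradicts \eqref{nonzero}.
\end{proof}

\end{document}
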